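\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\operatorname{avg}}

\title{Exact Size Conditions for Cyclicity in Bergman Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shapiro's problem asks which lower bounds force a function in a Bergman space to be cyclic. Borichev and Hedenmalm showed that invertibility is not enough. We give the exact answer in every space $A^p_\alpha$: for an arbitrary radial lower bound, combined with any concave gain of integrability, an explicit integral test decides whether cyclicity follows. For example, the bound $|f(z)|\ge c\exp(-\phi(\log\frac1{1-|z|}))$ alone forces cyclicity if and only if $\int^\infty\phi(t)t^{-2}dt<\infty$. A second exact test decides when such size conditions force the shift-invariant subspace generated by a function to be determined by its zeros, as it is for polynomials.
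\end{abstract}

\section{Introduction and Background}

By Beurling's theorem \cite{Beu}, the shift-invariant subspace $[f]$ generated by a function $f$ in the Hardy space $H^2$ is determined by the Blaschke factor and the singular inner factor of $f$. The second of these can be excluded by an estimate. If the means of $|f|^{-\sigma}$ over the circles $|z|=r$ stay bounded for some $\sigma>0$, then $f$ has no singular factor, and $[f]$ consists of all functions that vanish where $f$ does. In particular, $f$ is cyclic when $f$ and $1/f$ both lie in $H^2$.

Felder and Le \cite[Theorem 4.3]{FL} showed that, in a large class of reproducing kernel Hilbert spaces, the subspace generated by a polynomial is determined by its (reproducible) zeros. The associated inner function is then a Shapiro--Shields function. They raised the problem of describing $[f]$ for more general $f$. In Bergman spaces this leads to an old question: which estimates on $|f|$ guarantee that $[f]$ is determined by the zeros of $f$? For zero-free $f$ it is Shapiro's problem on invertibility and cyclicity.

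The purpose of this paper is to answer both forms of the question with necessary and sufficient conditions, Theorems \ref{A} and \ref{B}. Section 3 develops a nonlinear recursion of outer functions that controls $[f]$. Section 4 uses it to prove sufficiency, and Section 5 constructs the matching counterexamples.

Throughout, $0<p<\infty$, $\alpha>-1$ and $\gamma=\alpha+1$. The Bergman space $A^p_\alpha$ consists of the analytic functions on the unit disk $\D$ that are $p$-integrable with respect to $dA_\alpha=(1-|z|)^\alpha dA$. We use the following notation.
\begin{enumerate}[(a)]
\item $t(z)=\log\frac1{1-|z|}$.
\item $m$ is normalized arc length on $\T$. An integral with no indicated domain or measure is taken over $\T$ with respect to $m$. The Poisson extension of $V\in L^1(\T)$ is $\widehat V$.
\item $[f]$ is the closure in $A^p_\alpha$ of the polynomial multiples of $f$, and
\[
\I_f=\{g\in A^p_\alpha: g/f\text{ is analytic in }\D\}.
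\]
Thus $[f]\subseteq\I_f$. Dilation and dominated convergence show that $H^\infty f\subseteq[f]$.
\item $C$ and $c$ denote positive constants that may change from line to line.
\end{enumerate}

\section{Cyclic Functions and Size Conditions}

A function $f$ is \emph{cyclic} if $[f]=A^p_\alpha$. Equivalently, $f$ is zero-free and $[f]=\I_f$.

Shapiro \cite{Sh1,Sh2} showed that a bound $|f(z)|\ge c(1-|z|)^N$ implies cyclicity when $f$ lies in a smaller Bergman space, and asked whether this extra integrability is needed. Korenblum \cite{K1} described the cyclic vectors of the algebra $A^{-\infty}$, and Korenblum \cite{K2} and Roberts \cite{R} found the cyclic singular inner functions in Bergman spaces. Brown and Korenblum \cite{BK} proved that cyclicity in $A^{-\infty}$ implies cyclicity in $A^p$, again for functions in a smaller Bergman space. Borichev and Hedenmalm \cite{BH} then constructed invertible functions that are not cyclic, so the extra hypothesis cannot simply be dropped. See \cite{BHV} for large Bergman spaces and \cite[Chapters 7 and 8]{HKZ} for an account of the subject.

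In the positive direction, Borichev \cite{Bo} showed that sufficiently slow decay does force cyclicity. As we recall his theorem, it covers $|f|\ge\exp(-t(z)^a)$ for $a<1/2$. Criteria of other kinds are known through Korenblum's notion of an outer function \cite{ARS} and, in $A^2_1$, through the Gauss curvature equation \cite{I1,I2}. To our knowledge, the exact boundary between the positive and negative results was not known.

\begin{definition}[Size conditions]
Let $\phi:[0,\infty)\to[0,\infty)$ be any nondecreasing function. Let $\beta:[0,\infty)\to[0,\infty)$ be concave, hence nondecreasing, with $\lim_{t\to\infty}\beta(t)/t<\gamma$. The class $\cS(\beta,\phi)$ consists of the analytic functions $f\not\equiv0$ such that
\begin{equation}\label{U}
\int_\D|f(z)|^pe^{\beta(t(z))}\,dA_\alpha(z)<\infty
\end{equation}
and, for some $\sigma>0$, some $C$ and all $r$ close to $1$,
\begin{equation}\label{L}
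\Big(\int|f(r\zeta)|^{-\sigma}dm(\zeta)\Big)^{p/\sigma}\le Ce^{\phi(t(r))}.
\end{equation}
\end{definition}

The choice $\beta=0$ just says that $f\in A^p_\alpha$. Condition \eqref{L} allows zeros, and it follows from the pointwise bound
\begin{equation}\label{P}
|f(z)|^p\ge ce^{-\phi(t(z))},\qquad z\in\D.
\end{equation}
Our first test involves the function
\begin{equation}\label{T}
T(t)=\frac1{\gamma t+\phi(t)}\exp\Big(\int_1^t\frac{\gamma\,ds}{\gamma s+\phi(s)}\Big),\qquad t\ge1.
\end{equation}

\begin{theorem}\label{A}
The following are equivalent.
\begin{enumerate}[(i)]
\item Every zero-free $f\in\cS(\beta,\phi)$ is cyclic in $A^p_\alpha$.
\item Every analytic $f$ satisfying \eqref{U} and \eqref{P} is cyclic in $A^p_\alpha$.
\item Either $\displaystyle\int_1^\infty\frac{\phi(t)}{t^2}\,dt<\infty$ or $\displaystyle\int_1^\infty T(t)\beta'(t)\,dt=\infty$.
\end{enumerate}
\end{theorem}

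When zeros are allowed, the exponential factor in \eqref{T} disappears.

\begin{theorem}\label{B}
The equality $[f]=\I_f$ holds for every $f\in\cS(\beta,\phi)$ if and only if
\[
\int_1^\infty\frac{\beta'(t)}{t+\phi(t)}\,dt=\infty .
\]
\end{theorem}

Nonzero polynomials belong to $\cS(\gamma t/2,0)$, so Theorem \ref{B} contains the description in \cite{FL} for the spaces $A^2_\alpha$. Integrals of this second shape are familiar from the theory of singular inner functions; compare \cite{Sh1,BBC}.

\begin{lemma}\label{Tlem}
The function $T$ is nonincreasing, and $1\le(\gamma t+\phi(t))T(t)\le t$. It tends to zero if and only if $\int_1^\infty\phi(t)t^{-2}dt=\infty$.
\end{lemma}

\begin{proof}
For $t<t'$, the integral of $\gamma/(\gamma s+\phi(s))$ over $[t,t']$ is at most $\log\frac{\gamma t'+\phi(t)}{\gamma t+\phi(t)}$. This gives monotonicity. The bounds are clear. Finally,
\[
T(t)=\frac t{\gamma t+\phi(t)}\exp\Big(-\int_1^t\frac{\phi(s)\,ds}{s(\gamma s+\phi(s))}\Big).
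\]
If $\phi(t)\ge t$ for arbitrarily large $t$, the intervals $[t,2t]$ make both this integral and $\int\phi(s)s^{-2}ds$ diverge. Otherwise the first factor is comparable to $1$ and the two integrals are comparable.
\end{proof}

We record three consequences.

\begin{corollary}\label{C1}
Every $f\in A^p_\alpha$ satisfying $|f(z)|\ge ce^{-\phi(t(z))}$ is cyclic if and only if $\int_1^\infty\phi(t)t^{-2}dt<\infty$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{A} with $\beta=0$ and with $p\phi$ in place of $\phi$.
\end{proof}

Thus $\phi(t)=t/\log^2t$ (for large $t$) forces cyclicity, as does every power $t^a$ with $a<1$, while $t/\log t$ does not. The next result says exactly how much integrability makes an invertible function cyclic.

\begin{corollary}\label{C2}
Let $\sigma>0$. Every $f$ satisfying \eqref{U} and $1/f\in A^\sigma_\alpha$ is cyclic in $A^p_\alpha$ if and only if
\[
\int_1^\infty t^{-p/(p+\sigma)}\beta'(t)\,dt=\infty .
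\]
In particular, for $\sigma=p$, $\beta(t)=t^a$ and $0<a<1$, the condition is $a\ge1/2$.
\end{corollary}

\begin{proof}
Put $N=p\gamma/\sigma$. If $1/f\in A^\sigma_\alpha$, then \eqref{L} holds with $\phi(t)=Nt$. Conversely, \eqref{P} with $\phi(t)=N(t-\sqrt t)^+$ implies $1/f\in A^\sigma_\alpha$. For both choices, $T(t)$ is comparable to $t^{-N/(N+\gamma)}=t^{-p/(p+\sigma)}$.
\end{proof}

The power gain of integrability in the Brown--Korenblum theorem cannot be weakened at all on our scale.

\begin{corollary}\label{C3}
If $\beta(t)=o(t)$, there is a function satisfying \eqref{U} that is cyclic in $A^p_{\alpha'}$ for every $\alpha'>\alpha$, but is not cyclic in $A^p_\alpha$.
\end{corollary}

\begin{proof}
Since $\beta'\to0$, we can choose $s_1=1$ and $s_{j+1}\ge2s_j$ with $\sum e^{\gamma j}\beta'(s_j)<\infty$. Let $\phi=0$ on $[0,1)$ and $\phi=s_{j+1}$ on $[s_j,s_{j+1})$. The integral of $1/(\gamma t+\phi)$ over the latter interval lies between $1/(2\gamma+2)$ and $1$. Hence $\int T\beta'\,dt\le\sum e^{\gamma j}\beta'(s_j)<\infty$. Also $\phi(t)\ge t$ for $t\ge1$. Theorem \ref{A} gives a noncyclic $f$ satisfying \eqref{U} and \eqref{P}. Since $\int dt/(t+\phi)=\infty$, Theorem \ref{B} applies to $f$ in $A^p_{\alpha'}$, with the gain $(\alpha'-\alpha)t$.
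\end{proof}

\section{Iterated Outer Functions}

Fix $f\in A^p_\alpha\setminus\{0\}$. For $n\ge1$ and $g$ analytic in $\D$, put
\[
r_n=1-2^{-n},\quad \theta=2^{-\gamma},\quad a_n=(1-\theta)\theta^n,\quad g_n(\zeta)=g(r_n\zeta),\quad R_n(g)=\sum_{j\ge n}a_j\int|g_j|^p .
\]
Integral means increase with the radius, so $R_1(g)$ is comparable to $\int_\D|g|^pdA_\alpha$. Define
\[
P_nV(\zeta)=\widehat V(r_n\zeta/r_{n+1}),\qquad O_nV=\exp(P_n\log V),\qquad O_n0=0 .
\]
The operator $P_n$ is symmetric and positive, and it preserves constants and integrals. The function $O_nV$ is obtained by placing $V$ on the circle of radius $r_{n+1}$ and restricting the modulus of the resulting outer function to the circle of radius $r_n$. It increases with $V$. Jensen's inequality and the subharmonicity of $\log|g|$ give
\begin{equation}\label{Oprop}
O_nV\le P_nV,\qquad |g_n|^pO_nV\le O_n(|g_{n+1}|^pV).
\end{equation}
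The second inequality is an equality if $g$ has no zeros.

We study the recursion
\begin{equation}\label{rec}
W_n=a_n|f_n|^p+O_nW_{n+1}.
\end{equation}
For $\eps\ge0$ and $n\le N$, define $W_n^{\eps,N}$ by running it backwards from $W_N=\eps$. These functions increase with $\eps$ and with $N$. By \eqref{Oprop} and induction,
\[
W_n^{\eps,N}\ge\max\{\eps,(\theta^n-\theta^N)|f_n|^p\},\qquad \int W_n^{\eps,N}\le\eps+R_n(f).
\]

\begin{definition}[Upper and lower solutions]
Let $W_n^\eps=\lim_{N\to\infty}W_n^{\eps,N}$. The \emph{upper solution} is $W_n^+=\lim_{\eps\downarrow0}W_n^\eps$, and the \emph{lower solution} is $W_n^-=W_n^0$.
\end{definition}

Since $\log|f_n|$ is integrable, monotone convergence shows that all these limits solve \eqref{rec}. In particular, they are continuous and strictly positive. Moreover,
\begin{equation}\label{Wb}
\theta^n|f_n|^p\le W_n^-\le W_n^+\le W_n^\eps,\qquad \int W_n^+\le R_n(f),
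\end{equation}
and $W_n^-=\theta^n|f_n|^p$ if $f$ is zero-free.

The two solutions are analogous to the canonical and maximal solutions of the Gauss curvature equation in Ivrii's work \cite{I1}. The harmonic correction in the next proof is in the spirit of Luecking \cite{Lu}. In the rest of this section, constants depend only on $p$ and $\gamma$.

\begin{lemma}\label{Q}
For $n\ge1$ and $\eps>0$ there is a zero-free $Q\in H^\infty$ such that
\begin{enumerate}[(i)]
\item $|Q_n|^pW_n^\eps\ge c$ on $\T$;
\item $|Qf|^p\le C\theta^{-n}$ for $|z|\le r_n$;
\item $\sum_{l\ge n}a_l\int_I|Q_lf_l|^pdm\le Cm(I)$ for each dyadic arc $I$ with $m(I)=2^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda_j=\log(W_j^\eps/O_jW^\eps_{j+1})$. Since $O_jW^\eps_{j+1}\ge\theta^{j+1}|f_j|^p$, we have $0\le\lambda_j\le\gamma\log2$. Let $U_j$ be the harmonic function in $|z|<r_j$ with boundary values $U_j(r_j\zeta)=\log W_j^\eps(\zeta)$. Then $U_j(z)-U_{j+1}(z)=\widehat{\lambda_j}(z/r_j)$. Also $U_j\ge\log\eps$ and $U_j(0)\le\log(\eps+R_j(f))$, so Harnack's inequality gives $U_j\to\log\eps$. Hence
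\[
U_l(z)=\log\eps+\sum_{j\ge l}\widehat{\lambda_j}(z/r_j),\qquad|z|\le r_l .
\]
In particular, $\sum\widehat{\lambda_j}(0)<\infty$. We may therefore define a bounded zero-free analytic function $Q$ by
\[
\log|Q(z)|^p=-\log\eps-\sum_{j\ge n}\widehat{\lambda_j}(r_jz).
\]
Let $|z|\le r_l$ and $j>l$. The points $z/r_j$ and $r_jz$ are within $2^{1-j}$ of each other. They lie in the disk of radius $1-2^{-l-1}$, where $|\nabla\widehat{\lambda_j}|\le C2^l$. Summing over $j$, and bounding the term $j=l$ trivially, we obtain
\begin{equation}\label{QU}
\Big|\log|Q(z)|^p+U_l(z)+\sum_{n\le j<l}\widehat{\lambda_j}(r_jz)\Big|\le C,\qquad |z|\le r_l,\quad l\ge n .
\end{equation}
The case $l=n$ gives (i). It also gives (ii), because $\theta^n|f|^p\le e^{U_n}$ by subharmonicity.

Let $\bar\lambda_j$ be the function obtained by averaging $\lambda_j$ over each dyadic arc of measure $2^{-j}$. For $j<l$, the size of the Poisson kernel gives $\widehat{\lambda_j}(r_jr_l\zeta)\ge c\bar\lambda_j(\zeta)$. Also $a_l|f_l|^p=W_l^\eps(1-e^{-\lambda_l})\le\lambda_lW_l^\eps$. By \eqref{QU}, the sum in (iii) is at most
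\[
C\sum_{l\ge n}\int_I\lambda_l\exp\Big(-c\sum_{n\le j<l}\bar\lambda_j\Big)dm
=C\int_I\sum_{l\ge n}\bar\lambda_l\exp\Big(-c\sum_{n\le j<l}\bar\lambda_j\Big)dm .
\]
The $\bar\lambda_l$ are uniformly bounded, so the last integrand is at most $C\int_0^\infty e^{-cx}dx$.
\end{proof}

\begin{proposition}\label{crit}
If $W_n^+=W_n^-$ for all $n$, then $[f]=\I_f$.
\end{proposition}

\begin{proof}
Let $g=hf\in\I_f$. Applying \eqref{Oprop} inductively to $W_n^{0,N}$ and letting $N\to\infty$ gives
\begin{equation}\label{low}
\int|h_n|^pW_n^-\le R_n(g).
\end{equation}
Fix $n\ge2$ and $\eps>0$, take $Q$ from Lemma \ref{Q}, and put $\Psi=h/Q$ and $E=\int|h_n|^pW_n^\eps$. Let $\Psi^*(\zeta)$ be the nontangential maximal function of $\Psi$ in the disk $|z|<r_n$, taken at $r_n\zeta$ with a large fixed aperture. The Hardy--Littlewood theorem \cite[Theorem II.3.1]{Ga}, valid for all $p>0$, and Lemma \ref{Q}(i) give $\int(\Psi^*)^p\le CE$.

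Choose an integer $M>\gamma/p$, let $\rho=r_{n-1}$, and set
\[
\widetilde\Psi(z)=\sum_{j=0}^{M-1}\frac{\Psi^{(j)}(\rho z)}{j!}\big((1-\rho)z\big)^j .
\]
This function is analytic on $\overline\D$, so $Q\widetilde\Psi f\in[f]$.

Suppose $l\ge n$ and $\zeta$ lies in a dyadic arc $I$ of measure $2^{-n}$. Cauchy's estimates on the disk of radius $2^{-n-1}$ about $\rho r_l\zeta$ give $|\widetilde\Psi(r_l\zeta)|\le C\inf_I\Psi^*$. By Lemma \ref{Q}(iii), $R_n(Q\widetilde\Psi f)\le CE$.

Suppose $l<n$. Taylor's formula on the segment $[\rho r_l\zeta,r_l\zeta]$, with Cauchy's estimates on disks of radius $2^{-l-2}$, gives
\[
|(\Psi-\widetilde\Psi)(r_l\zeta)|\le C2^{-M(n-l)}\Psi^*(\zeta).
\]
By Lemma \ref{Q}(ii), the $l$th term of $R_1(g-Q\widetilde\Psi f)$ is at most $C2^{(\gamma-Mp)(n-l)}E$.

Altogether, $R_1(g-Q\widetilde\Psi f)\le C(E+R_n(g))$. As $\eps\to0$, $E$ tends to $\int|h_n|^pW_n^+$, which is at most $R_n(g)$ by the hypothesis and \eqref{low}. Since $R_n(g)\to0$, we conclude that $g\in[f]$.
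\end{proof}

\section{Subspaces Determined by Zeros}

In this section we prove the sufficiency of both tests. Assume that
\[
f\in\cS(\beta,\phi)\quad\text{and}\quad[f]\ne\I_f .
\]
Write $W_n=W_n^+$ and $\psi_n=\log(W_n/W_n^-)\ge0$. By Proposition \ref{crit}, some $\psi_n$ is not identically zero. By \eqref{rec} and the positivity of the Poisson kernel, neither is $\psi_1$.

Put $\tau_n=t(r_n)=n\log2$ and
\[
\kappa_n=\frac{a_n|f_n|^p}{W_n},\qquad \kappa_n^-=\frac{a_n|f_n|^p}{W_n^-}=\kappa_ne^{\psi_n}.
\]
Both functions take values in $[0,1-\theta]$. The recursion becomes
\begin{equation}\label{logrec}
P_n\log W_{n+1}=\log W_n+\log(1-\kappa_n),
\end{equation}
and similarly for $W^-$ and $\kappa^-$. Define
\[
s_1=1,\qquad s_{n+1}=P_n\big((1-\kappa_n)s_n\big),\qquad \mu_n=\int s_n .
\]
Then $0<s_n\le1$ and $\mu_n-\mu_{n+1}=\int s_n\kappa_n$. One may think of a particle that jumps from each circle to the next and is killed with probability $\kappa_n$, so that $\mu_n$ is its survival probability. We will see that \eqref{U} makes $\mu_n$ decay quickly, while \eqref{L} limits how quickly it can decay.

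\begin{lemma}\label{fast}
We have $\int s_n\log W_n\le R_n(f)$, $\mu_n\to0$, and
\[
\sum_n\mu_n\big(\beta(\tau_{n+1})-\beta(\tau_n)\big)<\infty .
\]
\end{lemma}

\begin{proof}
Let $Z_n=\int s_n\log W_n$. Jensen's inequality and \eqref{Wb} give
\begin{equation}\label{Zup}
Z_n\le\mu_n\log\frac{R_n(f)}{\mu_n}\le R_n(f).
\end{equation}
By the symmetry of $P_n$, \eqref{logrec} and the inequality $(1-\kappa)\log(1-\kappa)\ge-\kappa$,
\[
Z_{n+1}\ge Z_n-\int s_n\kappa_n\log W_n-(\mu_n-\mu_{n+1}).
\]
Now $\log W_n\le W_ne^{\beta(\tau_n)}-\beta(\tau_n)$ and $\kappa_nW_n=a_n|f_n|^p$. By \eqref{U}, the series $\sum a_ne^{\beta(\tau_n)}\int|f_n|^p$ converges. Hence
\[
Z_n\ge-C+\sum_{j<n}\beta(\tau_j)(\mu_j-\mu_{j+1}).
\]
Compare this with \eqref{Zup}, where $R_n(f)\to0$. We get $\mu_n\to0$ and $\sum\beta(\tau_j)(\mu_j-\mu_{j+1})<\infty$. Summation by parts and the concavity of $\beta$ finish the proof.
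\end{proof}

\begin{lemma}\label{slow}
For large $n$, $\mu_n\ge c/(\gamma\tau_n+\phi(\tau_n))$. If $f$ is zero-free, then $\mu_n\ge cT(\tau_n)$ for large $n$.
\end{lemma}

\begin{proof}
Let $Y_n=\int s_n\psi_n$, so that $Y_1>0$. From \eqref{logrec} and its analogue for $W^-$,
\begin{equation}\label{KL}
Y_{n+1}-Y_n=\int s_n\Big(\kappa_n\log\frac{\kappa_n}{\kappa_n^-}+(1-\kappa_n)\log\frac{1-\kappa_n}{1-\kappa_n^-}\Big).
\end{equation}
The bracket is a relative entropy, hence nonnegative. So $Y_n\ge Y_1$.

On the other hand, Lemma \ref{fast}, the bound $W_n^-\ge e^{-\gamma\tau_n}|f_n|^p$ and Jensen's inequality give
\[
Y_n\le R_n(f)+\gamma\tau_n\mu_n+\frac p\sigma\,\mu_n\log\Big(\frac1{\mu_n}\int|f_n|^{-\sigma}\Big).
\]
Since $\mu_n\to0$, condition \eqref{L} yields
\begin{equation}\label{Yup}
Y_n\le(\gamma\tau_n+\phi(\tau_n))\mu_n+o(1).
\end{equation}
This proves the first assertion.

Now let $f$ be zero-free, so that $\kappa_n^-=1-\theta$. Put $b=\gamma\log2=\log(1/\theta)$. The bracket in \eqref{KL} is at least $(1-\kappa_n)b+\kappa_n\log\kappa_n-\kappa_n$. We use $\kappa\log\kappa\ge-x\kappa-e^{-x-1}$ with $x=\xi-b-1$, and obtain, for every real $\xi$,
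\begin{equation}\label{drift}
Y_{n+1}-Y_n\ge(b-2^\gamma e^{-\xi})\mu_n-\xi(\mu_n-\mu_{n+1}).
\end{equation}
Fix $K\ge1+(2^\gamma+1)/b$. Choose $n_0\ge2$ so that $\mu_{n_0}\log K\le Y_1/4$ and the error term in \eqref{Yup} is at most $Y_1/4$ for $n\ge n_0$. For these $n$, put
\[
\xi_n=\log(n-n_0+K),\qquad X_n=Y_n-\xi_n\mu_n-Y_1/4 .
\]
Then $X_{n_0}\ge Y_1/2$ and $X_n\le(\gamma\tau_n+\phi(\tau_n))\mu_n$. Taking $\xi=\xi_n$ in \eqref{drift} gives
\[
X_{n+1}-X_n\ge b_n\mu_n\ge\frac{b_nX_n}{\gamma\tau_n+\phi(\tau_n)},\qquad b_n=b-\frac{2^\gamma+1}{n-n_0+K}\ge0 .
\]
The series $\sum(b-b_n)/n$ and $\sum n^{-2}$ converge. Therefore
\[
X_n\ge c\exp\sum_{j=n_0}^{n-1}\frac{b}{\gamma\tau_j+\phi(\tau_j)}\ge c\exp\int_{\tau_{n_0}}^{\tau_n}\frac{\gamma\,ds}{\gamma s+\phi(s)} .
\]
Dividing by $\gamma\tau_n+\phi(\tau_n)$ gives $\mu_n\ge cT(\tau_n)$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems \ref{A} and \ref{B}]
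Suppose $f\in\cS(\beta,\phi)$ and $[f]\ne\I_f$. Lemmas \ref{fast} and \ref{slow} give $\int\beta'/(t+\phi)\,dt<\infty$. If $f$ is zero-free, they give $T\to0$ and $\int T\beta'\,dt<\infty$, since $T$ is nonincreasing. By Lemma \ref{Tlem}, condition (iii) of Theorem \ref{A} then fails. Thus (iii) implies (i), and (i) clearly implies (ii).
\end{proof}

\section{Noncyclic Functions}

We now prove necessity. As in \cite{BH}, the obstruction to cyclicity is maximal growth on a suitable set. The task here is to produce that growth at the smallest possible cost in the lower bound.

We may assume $\phi(t)\le t^3$. Indeed, replacing $\phi$ by $\min\{\phi,t^3\}$ strengthens \eqref{L} and \eqref{P}. It increases $1/(\gamma t+\phi)$ by at most $t^{-3}$, and the new function $T$ is at most $C(T+t^{-2})$ by Lemma \ref{Tlem}. So a test that fails for $\phi$ still fails.

Write $z=e^{ix-y}$ and regard functions on $\T$ as periodic functions of $x$. Then $\widehat V(x,y)$ is the convolution of $V$ with $y/(\pi(x^2+y^2))$. For $y\le1$, the difference $t(z)-\log(1/y)$ is nonnegative and bounded, and $dA_\alpha$ is comparable to $y^\gamma dx\,dy/y$.

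\subsection{The Construction}

Let $k_0$ be a large integer. In this subsection, constants do not depend on $k_0$. Suppose that we are given sequences $L_k$ and $\Phi_k$, $k\ge k_0$, such that
\begin{equation}\label{data}
0\le L_{k-1}\le L_k,\qquad \Phi_{k_0}\ge1,\qquad \Phi_k-\Phi_{k-1}\ge k^{-2},\qquad L_k+\Phi_k\le k^7 .
\end{equation}
For $k>k_0$ put
\[
y_k=e^{-k^2},\qquad y_k^*=k^{25}y_k,\qquad D_k=L_k+\Phi_{k-1},\qquad \delta_k=\frac{\Phi_k-\Phi_{k-1}}{L_k+\Phi_k}.
\]
Then $D_k=(1-\delta_k)(L_k+\Phi_k)\ge1$, $\delta_k\ge k^{-9}$ and $1-\delta_k\ge k^{-7}$.

Start with $S_{k_0}=\T$. Suppose $S_{k-1}$ is a union of intervals of equal length. Cut each of them into equal \emph{cells}, of a length $w_k$ chosen so that
\[
\ell_k:=\delta_kw_k\in[D_ky_k/2,\ D_ky_k].
\]
The left part of each cell, of length $\ell_k$, goes into $E_k$, and the remainder goes into $S_k$. The cutting is possible because $D_ky_k/\delta_k\le k^{16}y_k$, while the intervals of $S_{k-1}$ have length at least $k^{-7}y_{k-1}/2$. Define
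\[
V_k=\sum_{k_0<j\le k}L_j1_{E_j}-\Phi_k1_{S_k}.
\]
By the choice of $\delta_k$, the difference $V_k-V_{k-1}$ has mean zero on each cell. It vanishes off $S_{k-1}$, so it has a primitive bounded by $k^7w_k\le k^{23}y_k$. Integration by parts shows that its Poisson extension is at most $Ck^{-2}y_k^*/y$ in absolute value. Hence $\widehat{V_k}$ converges to a harmonic function $u$ in $\D$, whose value at the origin is $-\Phi_{k_0}$, and
\begin{equation}\label{ub}
|u-\widehat{V_k}|\le1,\qquad -\Phi_k-1\le u\le L_k+1\qquad\text{for }y\ge y_{k+1}^* .
\end{equation}
Let $F$ be a zero-free analytic function with $|F|^p=e^u$.

It is convenient to write $\nu_k=L_k-V_k\ge0$. This function vanishes on $E_k$, equals $L_k+\Phi_k$ on $S_k$, and has mean $D_k$ on each cell. Off $S_{k-1}$ it lies between $L_k-L_{k-1}$ and $L_k$.

The first lemma bounds the value at the origin of a polynomial in terms of the norm of its product with $F$.

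\begin{lemma}\label{obs}
Assume $m(S_k)\to0$. Let $\Lambda:[1,\infty)\to[0,\infty)$ be nondecreasing and Lipschitz, and put
\[
\cN(h)=\int_0^{y_{k_0+1}}\Big(\int|h(e^{-y}\zeta)|^pdm(\zeta)\Big)e^{-\Lambda(\log(1/y))}\frac{dy}y .
\]
If $0<\cN(1)<\infty$ and there are polynomials $q_n$ with $\cN(q_nF-1)\to0$, then
\[
\Phi_{k_0}\le\log\cN(1)+C+C\sum_{k>k_0}m(E_k)\big(\Lambda(k^2)-L_k\big)^+,
\]
where $C$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
We may assume that the series converges. For $x$ in an interval of $E_k$, let $d=d(x)$ be the distance to the endpoints of that interval, and put $H(x)=y_kd^2/\ell_k^2$. Put $H=0$ elsewhere. Then $H$ is continuous and positive almost everywhere, and $H\le d$ on $E_k$. When $H(x)>0$, write
\[
z_x=(x,H(x)),\qquad t_x=\log\frac1{H(x)}=k^2+2\log\frac{\ell_k}d .
\]
We claim that
\begin{equation}\label{cost}
\Lambda(t_x)-u(z_x)\le(\Lambda(k^2)-L_k)^++C(\ell_k/d)^{4/5}.
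\end{equation}

First, for every $R>0$ we have $\int_{x-R}^{x+R}\nu_k\le CD_k(R+\ell_k)$. If $\delta_k\le1/2$, this holds because $\nu_k\le2D_k$. If $\delta_k>1/2$, it holds because the cells have length less than $2\ell_k$. The integral vanishes for $R<d$. Hence
\[
\widehat{\nu_k}(z_x)\le CH(x)\int_d^\infty D_k(R+\ell_k)\frac{dR}{R^3}\le\frac{CD_kH(x)\ell_k}{d^2}\le C .
\]
If $d\ge k^{-10}\ell_k$, then $H(x)\ge y_{k+1}^*$. So \eqref{ub} gives $u(z_x)\ge L_k-C$, and \eqref{cost} follows.

If $d<k^{-10}\ell_k$, choose $j$ with $y_{j+1}^*\le H(x)<y_j^*$. Then $j^2\le2t_x$, and \eqref{ub} gives $u(z_x)\ge-j^7-1\ge-Ct_x^4$. Since $t_x\le C(\ell_k/d)^{1/5}$ in this case, \eqref{cost} follows again.

Now let $q\ne0$ be a polynomial with $\cN(qF)<\infty$. Put $J_x=[x-H(x)/4,\,x+H(x)/4]$ and
\[
\varrho(x)=\frac1{\cN(qF)}\int_0^{y_{k_0+1}}|qF|^p(x,y)\,e^{-\Lambda(\log(1/y))}\frac{dy}y,\qquad\text{so that}\quad\int\varrho=1 .
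\]
The sub-mean value property on the disk of radius $H(x)/4$ about $z_x$ gives
\[
|qF|^p(z_x)\le Ce^{\Lambda(t_x)}\cN(qF)\avg_{J_x}\varrho .
\]
Take logarithms, and use $\log s\le s$ and \eqref{cost}. Since $d$ changes by at most a factor of two on $J_x$, we get
\[
\log|q(z_x)|^p\le\log\cN(qF)+C+\avg_{J_x}\Theta,
\]
where $\Theta=\varrho+(\Lambda(k^2)-L_k)^++C(\ell_k/d)^{4/5}$ on $E_k$. The average on the right is at most $C\widehat\Theta(z_x)$.

Consequently, the subharmonic function $\log|q|^p-\log\cN(qF)-C-C\widehat\Theta$ is nonpositive on the part of the boundary of the domain $\{y>H(x)\}\cup\{0\}$ that lies in $\D$. It is bounded above. The rest of the boundary is a subset of $\T$ of length zero, so it has harmonic measure zero. The maximum principle gives
\[
\log|q(0)|^p\le\log\cN(qF)+C+C\int\Theta\le\log\cN(qF)+C+C\sum_km(E_k)(\Lambda(k^2)-L_k)^+ .
\]
Apply this to $q_n$. We have $\cN(q_nF)\to\cN(1)$ and $|q_n(0)|^p\to|F(0)|^{-p}=e^{\Phi_{k_0}}$, and the lemma follows.
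\end{proof}

The second lemma shows that the construction can be run at the critical growth rate. Put
\[
L(t)=\gamma t-\beta(t),
\]
so that $c\le L'(t)\le\gamma$ for large $t$.

\begin{lemma}\label{int}
If $L_k=L(k^2)$, then $F$ satisfies \eqref{U}.
\end{lemma}

\begin{proof}
Here $D_k\ge ck$, and $\nu_k\ge ck$ off $E_k$. We claim that, for all $y>0$,
\begin{equation}\label{band}
\int e^{-\widehat{\nu_k}(x,y)}dm(x)\le e^{-ck}+2m(E_k)e^{-cy/y_k}.
\end{equation}

Suppose $y\ge\ell_k$, and consider the interval $J=[x-4y,x+4y]$. If $\delta_k\le1/2$, at least $3/8$ of $J$ lies outside $E_k$. If $\delta_k>1/2$, at least half of $J$ is covered by complete cells and points outside $S_{k-1}$. In either case $\avg_J\nu_k\ge ck$, so $\widehat{\nu_k}(x,y)\ge ck$.

Suppose $y<\ell_k$. Where $\widehat{1_{E_k}}\le1/2$, we again have $\widehat{\nu_k}\ge ck$. The remaining $x$ form a set of measure at most $2m(E_k)$, and each lies within distance $y$ of an interval of $E_k$. That interval is followed by a piece of $S_k$ of length $(1-\delta_k)\ell_k$. This piece is within distance $3\ell_k$ of $x$ and has $\nu_k$-mass $D_k\ell_k$. Hence $\widehat{\nu_k}(x,y)\ge cD_ky/\ell_k\ge cy/y_k$. This proves \eqref{band}.

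For $y_{k+1}^*\le y\le y_k^*$, write $y=sy_k$. By \eqref{ub},
\[
|F|^pe^{-L(\log(1/y))}\le C\max\{s^c,s^\gamma\}\,e^{-\widehat{\nu_k}} .
\]
So this annulus contributes to \eqref{U} at most
\[
C\int_0^{k^{25}}\max\{s^c,s^\gamma\}\big(e^{-ck}+m(E_k)e^{-cs}\big)\frac{ds}s\le C\big(k^{25\gamma}e^{-ck}+m(E_k)\big).
\]
The sets $E_k$ are disjoint, so these contributions have a finite sum.
\end{proof}

Finally, we estimate the series in Lemma \ref{obs}.

\begin{lemma}\label{sum}
Let $B:[0,\infty)\to[0,\infty)$ be concave. Let $G$ decrease to zero on $[1,\infty)$, with $\int_1^\infty GB'\,dt<\infty$. Suppose that $\Delta=\Delta(k_0)$ satisfies $m(S_k)\le C\Delta G((k-1)^2)$ for all $k\ge k_0$. Then
\[
\sum_{k>k_0}m(E_k)B(k^2)=o(\Delta)\qquad\text{as }k_0\to\infty .
\]
\end{lemma}

\begin{proof}
Summation by parts bounds the series by
\[
B((k_0+1)^2)+\sum_{k>k_0}m(S_k)\big(B((k+1)^2)-B(k^2)\big).
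\]
Put $s=(k_0-1)^2$. Since $m(S_{k_0})=1$ and $B$ is concave, this is at most
\[
C\Delta\Big(G(s)B(s)+\int_s^\infty GB'\,dt\Big).
\]
The integral tends to zero. So does $G(s)B(s)$, because $G(s)B(s)\le G(s)B(s')+\int_{s'}^\infty GB'\,dt$ for $s'<s$.
\end{proof}

\subsection{Sharpness of the Two Tests}

\begin{proof}[Proof that (ii) implies (iii) in Theorem \ref{A}]
Suppose (iii) fails, so that $T\to0$ and $\int T\beta'\,dt<\infty$. Take
\[
L_k=L(k^2),\qquad\Phi_k=\phi((k-1)^2)+2-1/k .
\]
These satisfy \eqref{data} for large $k_0$. By Lemma \ref{int}, $F$ satisfies \eqref{U}. If $y\le y_k^*$, then $t(z)\ge(k-1)^2$, so \eqref{ub} gives \eqref{P}.

Put $\Delta=\gamma k_0^2+\Phi_{k_0}$. Since $L_j\le\gamma j^2$,
\[
m(S_k)=\prod_{j=k_0+1}^k(1-\delta_j)\le\prod_{j=k_0+1}^k\frac{\gamma j^2+\Phi_{j-1}}{\gamma j^2+\Phi_j}
=\frac\Delta{\gamma k^2+\Phi_k}\prod_{j=k_0+1}^k\frac{\gamma j^2+\Phi_{j-1}}{\gamma(j-1)^2+\Phi_{j-1}} .
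\]
The logarithm of the $j$th factor in the last product is at most
\[
\frac{\gamma(2j-1)}{\gamma(j-1)^2+\Phi_{j-1}}\le\int_{(j-3)^2}^{(j-2)^2}\frac{\gamma\,ds}{\gamma s+\phi(s)}+\frac4{(j-1)^2}.
\]
Hence $m(S_k)\le C\Delta T((k-1)^2)$, and in particular $m(S_k)\to0$.

Suppose $F$ were cyclic. Apply Lemma \ref{obs} with $\Lambda(t)=\gamma t$. Then $\Lambda(k^2)-L_k=\beta(k^2)$ and $\log\cN(1)\le-\gamma k_0^2+C$. Together with Lemma \ref{sum}, this gives
\[
\Delta\le C+C\sum_km(E_k)\beta(k^2)\le C+o(\Delta).
\]
This is impossible for large $k_0$, so $F$ is not cyclic.
\end{proof}

For Theorem \ref{B} we multiply a bounded function $F$ by a lacunary product of the kind used by Horowitz \cite{Ho}. The zeros of the product use up nearly all the growth that the space allows.

\begin{proof}[Proof of necessity in Theorem \ref{B}]
Assume $\int\beta'/(t+\phi)\,dt<\infty$. Put
\[
g_k=L(k^2)-k,\qquad b_k=e^{(g_k-g_{k-1})/p},\qquad N_k=\lceil e^{k^2}\rceil .
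\]
Then $ck\le\log b_k\le Ck$ for large $k$. Fix a large $k_1$ and let
\[
\Pi(z)=\prod_{k>k_1}(1-b_kz^{N_k}).
\]
Consider the annulus $(k+1)^2/N_{k+1}\le y\le k^2/N_k$. There the factors with $j>k$ are $1+O(e^{-j^2/2})$. Those with $j<k$ have modulus $b_je^{-N_jy}(1+O(1/b_j))$, and $\sum_{j<k}N_jy\le1$. So on this annulus
\begin{equation}\label{Pi}
|\Pi(z)|^p\asymp e^{g_{k-1}}|1-b_kz^{N_k}|^p .
\end{equation}
We draw three conclusions from \eqref{Pi}.

First, the annulus contributes at most $Ck^{2\gamma}e^{-k}$ to \eqref{U} for $\Pi$. Hence $\Pi$ satisfies \eqref{U}.

Second, $\int|1-b\zeta^N|^{-1/2}dm$ is bounded uniformly in $b\ge0$ and $N\ge1$. Hence there is $c_0>0$ such that, for $r$ close to $1$,
\begin{equation}\label{Pilow}
\Big(\int|\Pi(r\zeta)|^{-1/2}dm\Big)^{2p}\le Ce^{-c_0t(r)} .
\end{equation}

Third, $|\Pi|^p\asymp e^{g_k}$ for $1/(2N_k)\le y\le1/N_k$. Thus, for every analytic $h$,
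\[
\int_\D|h\Pi|^pdA_\alpha\ge c\sum_{k>k_1}e^{-\beta(k^2)-k}\int|h(e^{-1/N_k}\zeta)|^pdm .
\]
Let $\Lambda(t)=\beta(t)+t^{3/4}$, and define $\cN$ as in Lemma \ref{obs}, with $k_0\ge k_1$. The integral of $e^{-\Lambda}$ over $[(k-1)^2,k^2]$ is at most $Ce^{-\beta(k^2)-k}$. Since integral means increase with the radius, it follows that
\begin{equation}\label{NPi}
\cN(h)\le C\int_\D|h\Pi|^pdA_\alpha .
\end{equation}

Now run the construction with
\[
L_k=0,\qquad\Phi_k=\phi((k-1)^2)+c_0(k-1)^2 .
\]
By \eqref{ub}, $F$ is bounded and $|F|^p\ge ce^{-\phi(t(z))-c_0t(z)}$. In view of \eqref{Pilow}, the function $f=\Pi F$ belongs to $\cS(\beta,\phi)$. Also $\Pi\in\I_f$, since $F$ has no zeros.

Here $m(S_k)=\Phi_{k_0}/\Phi_k$. So Lemma \ref{sum} applies with $\Delta=\Phi_{k_0}$, $G=1/(t+\phi)$ and $B=\Lambda$. If $\Pi$ belonged to $[f]$, then \eqref{NPi} would give polynomials $q_n$ with $\cN(q_nF-1)\to0$. Since $\cN(1)\le C$, Lemma \ref{obs} would give
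\[
\Phi_{k_0}\le C+o(\Phi_{k_0}).
\]
This is impossible for large $k_0$. Therefore $[f]\ne\I_f$.
\end{proof}

We end with two remarks. For $p=2$ and $d$ the order of the zero of $f$ at the origin, the inner function attached to $[f]$ in \cite{FL} is the projection onto $[f]$ of the kernel for the $d$th derivative at the origin. When the integral in Theorem \ref{B} diverges, this inner function is a limit of multiples of Shapiro--Shields functions for every $f\in\cS(\beta,\phi)$. Indeed, $[f]=\I_f$ is then a decreasing intersection of subspaces defined by finitely many of the zeros of $f$.

Our proofs concern the standard weights. It would be interesting to find the corresponding tests for rapidly decreasing weights, where the growth of a harmonic function and that of its negative are much more rigidly linked \cite{BHV}.

\end{document}
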